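\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\Srj}{{\rm(\textsf{Srj})}}
\newcommand{\lps}{(\!(\pi)\!)}
\newcommand{\tw}{\tilde w}
\newcommand{\tl}{\tilde l}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{On the converse to a conjecture of Colliot-Th\'el\`ene in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
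Over a number field, a morphism is surjective on local points at almost all places if and only if it is pseudo-split. Pop asked whether this remains true in characteristic $p$. For proper morphisms over function fields of curves over finite or countable PAC fields, we show that surjectivity implies pseudo-splitness if the fibers have dimension less than $p^e$, where $e$ is the degree of imperfection of the constant field, and that this bound is sharp. In that range we prove the full equivalence for constant morphisms, without any resolution or transfer hypothesis. We also show that over every global function field, both implications in the theorem of Loughran--Skorobogatov--Smeets fail, and so does the theorem of Denef.
\end{abstract}

\maketitle

\section{Introduction/Motivation}

Let $k$ be a field endowed with a set $\Sigma$ of discrete valuations, with completions $k_v$. For a morphism $f:X\to Y$ of $k$-varieties we study the property
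\begin{center}
\Srj\qquad\emph{$X(k_v)\to Y(k_v)$ is onto for all but finitely many $v\in\Sigma$.}
\end{center}
For number fields, Colliot-Th\'el\`ene \cite{CT} conjectured a geometric sufficient condition for \Srj. He worked under the hypothesis
\begin{itemize}
\item[$(*)$] \emph{$X$ and $Y$ are smooth, projective and integral, and the generic fiber of $f$ is geometrically integral.}
\end{itemize}
His condition is that over each discrete valuation $k$-ring of $k(Y)$, the generic fiber has a regular model whose special fiber has a geometrically integral component of multiplicity one.

A \emph{smooth modification} of $f$ is a morphism $f':X'\to Y'$ satisfying $(*)$, together with birational morphisms $X'\to X$, $Y'\to Y$ compatible with $f'$ and $f$. Consider the following two conditions, each imposed for all such $f'$ and all prime divisors $E'\subset Y'$. Here $X'_{E'}$ denotes the fiber of $f'$ at the generic point of $E'$.
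\begin{itemize}
\item[(\textsf D)] \emph{$X'_{E'}$ has a geometrically integral component of multiplicity one.}
\item[(\textsf{LSS})] \emph{Each element of the absolute Galois group of $k(E')$ stabilizes a component of multiplicity one of the geometric fiber $X'_{E'}\otimes\overline{k(E')}$.}
\end{itemize}
Over number fields, Denef \cite{Df} proved the conjecture in the stronger form (\textsf D) $\Rightarrow$ \Srj, and Loughran--Skorobogatov--Smeets \cite{LSS} proved (\textsf{LSS}) $\Leftrightarrow$ \Srj. Pop \cite{P} replaced modifications by valuations, and extended the equivalence to arbitrary varieties and to more general fields of characteristic zero.

In characteristic $p$, Pop proves that his condition is sufficient, assuming a weak Ax--Kochen--Ershov principle (\textsf{qAKE}). In \cite[\S3.3]{P} he leaves two problems open: to remove that assumption, and to decide whether the condition is also necessary. We solve the second problem in the following setting. We do not solve the first, but we avoid (\textsf{qAKE}) for the constant morphisms in Theorem \ref{thmA}.

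\begin{itemize}
\item[-] $k_0$ is a finite field or a countable PAC field of characteristic $p>0$, and $[k_0:k_0^p]=p^e$ with $0\leqslant e\leqslant\infty$.
\item[-] $k=k_0(C)$ for a smooth geometrically integral $k_0$-curve $C$.
\item[-] $\Sigma$ is the set of closed points $v\in C$ whose residue field $\kappa_v$ is separable over $k_0$.
\item[-] $\cU$ denotes a non-principal ultrafilter on $\Sigma$, and $\kappa_\cU:=\prod_v\kappa_v/\cU$. Reduction of functions makes $\kappa_\cU$ an extension of $k$.
\end{itemize}

For a finitely generated extension $L|k$, let $\cD(L|k)$ consist of the prime divisors of $L|k$ and the trivial valuation. We call $w\in\cD(L|k)$ \emph{smooth} if $\cO_w$ is a localization of a smooth $k$-algebra.

\begin{definition*}
The morphism $f$ is \emph{pseudo-split} if the following holds. Let $y\in Y$, let $w\in\cD(\kappa(y)|k)$ be smooth with residue field $l$, and let $\jmath:l\hookrightarrow\kappa_\cU$ be a $k$-embedding for some $\cU$. Then there are $x\in X_y$ and a prolongation $\tw\in\cD(\kappa(x)|k)$ of $w$, with residue field $\tl$, such that $\tw$ has the same value group as $w$, the extension $\tl|l$ is separable, and $\jmath$ prolongs to $\tl$.
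\end{definition*}

This is the notion of \cite[Definition 3.1]{P} with two changes. First, for trivial $w$ we ask that $\tw$ be trivial. For proper $f$ this makes no difference, since one can replace $x$ by the center of $\tw$. Second, we test only smooth $w$. Without this restriction the converse fails for a trivial reason: $Y=\Spec k(t^{1/p})$, with $t\in k\setminus k^p$, has no local points. We call $f$ \emph{constant} if it is the base change of a morphism of $k_0$-varieties.

\begin{theorem}\label{thmA}
Let $f:X\to Y$ be a proper morphism of $k$-varieties whose fibers have dimension $<p^e$.
\begin{itemize}
\item[\rm1)] If $f$ has property \Srj, then $f$ is pseudo-split.
\item[\rm2)] If $f$ is constant, then $f$ is pseudo-split iff $f$ has property \Srj\ iff $X(k_v)\to Y(k_v)$ is onto for all $v\in\Sigma$.
\end{itemize}
The bound is sharp for every $k$:
\begin{itemize}
\item[\rm3)] If $e<\infty$, there is a constant proper morphism with fibers of dimension $\leqslant p^e$ which has property \Srj\ and is not pseudo-split.
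\end{itemize}
\end{theorem}

There is no hypothesis on $p$, on singularities, or on wild ramification. For $e=\infty$ there is none on the dimension either. For a global function field one has $e=0$, so the converse holds for finite morphisms and already fails for families of curves.

Our second result shows that hypothesis $(*)$ does not restore the number field statements.

\begin{theorem}\label{thmB}
Let $k$ be a global function field.
\begin{itemize}
\item[\rm1)] For every prime $\ell\geqslant5$ there is a morphism satisfying $(*)$ and {\rm(\textsf D)} which fails to be surjective on $k_v$-points for almost all $v$ of degree prime to $\ell$.
\item[\rm2)] There is a morphism satisfying $(*)$ which is surjective on $k_v$-points for all $v$ and does not satisfy {\rm(\textsf{LSS})}.
\end{itemize}
\end{theorem}

The passage between valuations and points over algebraic Laurent series is taken from \cite{P}. It turns a lift of a local point into a prolongation $\tw$ of $w$, but the residue extension may be inseparable. To exclude this, we move $\jmath$, and with it the places of $k$, without changing its Galois type. We arrange that the $p$-components and the first derivatives of the coordinates of the local point are algebraically independent. An inseparable residue extension then has transcendence degree at least $p^e$.

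A dimension bound of a similar kind occurs in the analytic Sard theorem of \cite[Theorem 2.5]{TVVW}, which holds in relative dimension $<p-1$. For existential statements about almost all completions of a global function field, see \cite{DF}.

\section{Notations and Basic Facts}

\subsection{Ultraproducts of residue fields}

Fix $\cU$ and write $\kappa=\kappa_\cU$. We use the following standard facts, see \cite{FJ}. The field $\kappa$ is PAC and separable over $k_0$. Since $\Sigma$ is countable, a countable family of \emph{internal} sets, that is, ultraproducts of subsets, has non-empty intersection as soon as all its finite subfamilies do. In particular, one has:

\begin{fact}\label{fktPAC}
An embedding of a countable field $l$ into $\kappa$ prolongs to every finitely generated regular extension of $l$.
\end{fact}

Call a point $(a_v)_v/\cU\in C(\kappa)$ \emph{primitive} if $k_0(a_v)=\kappa_v$ for $\cU$-almost all $v$. The primitive points form an internal set.

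\begin{lemma}\label{lemprim}
Let $W$ be a geometrically integral $\kappa$-variety with a dominant morphism to $C_\kappa$. Then some point of $W(\kappa)$ has primitive image.

Further, if $k_0$ is PAC, every finite separable extension of $k_0$ is isomorphic to $\kappa_v$ for infinitely many $v\in\Sigma$.
\end{lemma}

\begin{proof}
The morphism is represented by dominant morphisms $W_v\to C_{\kappa_v}$, with $W_v$ geometrically integral, all given by equations of bounded number and degree. Let $r=\dim W$.

Suppose that $k_0$ is finite, and set $q_v=|\kappa_v|$. By the Lang--Weil estimate, $|W_v(\kappa_v)|\sim q_v^r$. Only $O(q_v^{1/2})$ points of $C(\kappa_v)$ are defined over a proper subfield, and each has $O(q_v^{r-1})$ preimages. This proves the claim.

Suppose that $k_0$ is PAC, and set $n=[\kappa_v:k_0]$. The Weil restriction of $W_v$ to $k_0$ is geometrically integral, so its $k_0$-points are dense. It dominates the Weil restriction of $C_{\kappa_v}$, which is geometrically $C^n$. A point of $C(\kappa_v)$ generates $\kappa_v$ iff its $n$ conjugates are distinct, and this is a non-empty open condition. The same argument, applied to the open subsets of $C$, gives the last assertion.
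\end{proof}

\subsection{Algebraic Laurent series}

For any extension $\kappa|k_0$, let $\kappa[\pi]^h\subset\kappa[[\pi]]$ be the Henselization of $\kappa[\pi]_{(\pi)}$, and let $\kappa(\pi)^h$ be its fraction field.

\begin{fact}\label{fktdiv}
Let $N\subset\kappa(\pi)^h$ be finitely generated over $k_0$. Then the $\pi$-adic valuation restricts to an element of $\cD(N|k_0)$.
\end{fact}

\begin{proof}
The field $N$ lies in a finite extension of $\kappa_1(\pi)$ for some finitely generated $\kappa_1|k_0$. On that extension the valuation is a prime divisor. By Abhyankar's inequality, the restriction of a prime divisor to a subfield is trivial or a prime divisor.
\end{proof}

\begin{fact}\label{fktGr}
\begin{itemize}
\item[\rm1)] For every variety $Z$ over $\kappa(\pi)^h$, the set $Z(\kappa(\pi)^h)$ is $\pi$-adically dense in $Z(\kappa\lps)$.
\item[\rm2)] A proper morphism of $\kappa\lps$-varieties has $\pi$-adically closed image on $\kappa\lps$-points.
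\end{itemize}
\end{fact}

Assertion 1) is Greenberg's approximation theorem \cite{Gr} for the excellent ring $\kappa[\pi]^h$. For 2), see \cite{MB}.

\section{Proof of Theorem \ref{thmA}}

Fix $t\in k$ such that $k|k_0(t)$ is finite and separable.

\subsection{Setup for assertion 1)}\label{setup}

Let $f$ have property \Srj, and let $y,w,l,\cU,\jmath$ be as in the definition of pseudo-splitness. Set $L=\kappa(y)$ and $\kappa=\kappa_\cU$. We first suppose that $w$ is non-trivial.

Let $B$ be a $p$-basis of $k_0$. Choose distinct $b_1,\dots,b_\varepsilon\in B$ such that
\[
\dim X_y<p^\varepsilon .
\]
The index $\beta$ will run over $\{0,\dots,p-1\}^\varepsilon$, and $b^\beta$ is the corresponding monomial.

Since $l$ embeds into $\kappa$, it is separable over $k_0$. Let $s_1,\dots,s_m\in\cO_w$ lift a separating transcendence basis of $l|k_0$, and let $u$ be a uniformizer of $w$. We write $s_i$ also for the residues. There is a finitely generated $k_0$-algebra $A$ containing $t,u,s_1,\dots,s_m$ such that:
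\begin{itemize}
\item[-] $uA$ is a prime ideal, and $\cO_w=A_{uA}$.
\item[-] $(s_1,\dots,s_m,u):\Spec A\to\bA^{m+1}$ is \'etale.
\item[-] The inclusion $k\subset\cO_w$ comes from a morphism $\Spec A\to C$, and $t$ is \'etale at the points of its image.
\item[-] $\Spec L\to Y$ extends to the generic fiber of $\Spec A[1/u]\to C$.
\end{itemize}
Set $E=\Spec A/uA$. This variety has function field $l$, is \'etale over $\bA^m$, and dominates $C$. Because $w$ is smooth, the differential
\begin{equation}\label{dt}
dt=t_0\,du+\textstyle\sum_i t_i\,ds_i\ \in\ \Omega_{A/k_0}\otimes_A l
\end{equation}
is non-zero.

\begin{keylemma}\label{key}
There are a $k_0$-embedding $\jmath':l\hookrightarrow\kappa$ and elements $\eta_{i\beta},\tau_i\in\kappa$, $1\leqslant i\leqslant m$, with the following properties:
\begin{itemize}
\item[\rm a)] The $\eta_{i\beta},\tau_i$ are algebraically independent over $k_0$, and $\jmath'(s_i)=\sum_\beta b^\beta\eta_{i\beta}^p$.
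\item[\rm b)] If $\jmath'$ prolongs to a finite separable extension of $l$, then so does $\jmath$.
\item[\rm c)] The point of $C(\kappa)$ defined by $\jmath'|_k$ is primitive.
\end{itemize}
\end{keylemma}

\subsection{Proof of the Key Lemma \ref{key}}

We use the twisting, or field crossing, argument familiar from \cite{FJ}. Let $l_1|l$ be a finite Galois extension with group $G$. Over a dense open $E_1\subset E$ it defines a $G$-torsor $E_1'\to E_1$. Let $T$ be the fiber of this torsor at the point $\jmath\in E_1(\kappa)$.

The scheme of $G$-isomorphisms from $T\times E_{1,\kappa}$ to $E'_{1,\kappa}$ is finite \'etale over $E_{1,\kappa}$, and it has a $\kappa$-point above $\jmath$. Let $W_0$ be the connected component of that point. Then $W_0$ is smooth and geometrically integral, is \'etale over $\bA^m_\kappa$, and dominates $C_\kappa$. At each point in the image of $W_0(\kappa)$, the fiber of $E_1'\to E_1$ is isomorphic to $T$.

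Let $\bA'$ be the affine space over $\kappa$ with coordinates $(\eta_{i\beta},\tau_i)$, and set
\[
W:=W_0\times_{\bA^m}\bA',\qquad\text{where }\ \bA'\to\bA^m,\quad(\eta,\tau)\mapsto\Big(\sum_\beta b^\beta\eta_{i\beta}^p\Big)_i .
\]
The variety $W$ is \'etale over $\bA'$, hence smooth. Over $\overline\kappa$, the map $\bA'\to\bA^m$ is a linear surjection followed by the coordinatewise Frobenius, which is a universal homeomorphism. Therefore $W$ is geometrically integral and dominates $C_\kappa$.

Let $h\in k_0[\eta,\tau]$ be non-zero. Lemma \ref{lemprim}, applied to the open subset $h\neq0$ of $W$, gives a triple $(a,\eta,\tau)$ with $a\in E_1(\kappa)$ such that
\begin{itemize}
\item[-] $s_i(a)=\sum_\beta b^\beta\eta_{i\beta}^p$ for all $i$, and $h(\eta,\tau)\neq0$;
\item[-] the fiber of $E_1'\to E_1$ at $a$ is isomorphic to $T$;
\item[-] the image of $a$ in $C(\kappa)$ is primitive.
\end{itemize}
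These conditions define an internal set. There are countably many pairs $(l_1,h)$, and finitely many of them can be treated at once by passing to the compositum and the product. So some triple satisfies the conditions for all pairs. For this triple the $s_i(a)$ are algebraically independent over $k_0$. Hence $a$ lies over the generic point of $E$ and defines $\jmath'$.

Properties a) and c) are clear. For b), let $H\subset G$ be a subgroup. Each of $\jmath,\jmath'$ prolongs to $l_1^H$ iff $T/H$ has a $\kappa$-point. \qed

\subsection{Proof of assertion 1)}

\emph{Step 1: A local point which lifts.} Since $A$ is \'etale over $k_0[s,u]$, there is a unique $k_0$-morphism
\[
\varphi:A\to\kappa[\pi]^h,\qquad u\mapsto\pi,\qquad s_i\mapsto\jmath'(s_i)+\tau_i\pi,
\]
which reduces to $\jmath'$. It extends to $\cO_w$, and then to an embedding $\varphi:L\hookrightarrow\kappa(\pi)^h$. We claim that $X_y$ has a $\kappa(\pi)^h$-point over $\varphi$.

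Choose representatives for the point $\jmath'\in E(\kappa)$ and for the $\tau_i$. For $\cU$-almost all $v$, the same formulas define $\varphi_v:A\to\kappa_v[[\pi]]$. Let $v'$ be the center of the induced arc $\Spec\kappa_v[[\pi]]\to C$. By c), the residue field of $v'$ is $\kappa_v$, so $v'\in\Sigma$. The coefficient of $\pi$ in $\varphi(t)$ is
\[
\jmath'(t_0)+\textstyle\sum_i\jmath'(t_i)\tau_i .
\]
It is non-zero by \eqref{dt} and a), because $\jmath'(l)$ is algebraic over $k_0(\eta)$. Hence for $\cU$-almost all $v$, the arc identifies $k_{v'}$ with $\kappa_v\lps$, and $\varphi_v$ defines a point of $Y(k_{v'})$.

Since $\jmath'|_k$ lies over the generic point of $C$, any given finite subset of $\Sigma$ is avoided by $v'$ for $\cU$-almost all $v$. By \Srj, the points just constructed lift to $X(k_{v'})$.

Let $R=\prod_v\kappa_v[[\pi]]/\cU$, with fraction field $K$. The ring $R[1/\pi]$ is a valuation ring of $K$, and the $\varphi_v$ embed $L$ into it. The lifts define a point of $X_y(K)$. As $X_y$ is proper over $L$, this point comes from $X_y(R[1/\pi])$. Taking ultralimits of coefficients gives a morphism $R[1/\pi]\to\kappa\lps$, which restricts to $\varphi$ on $L$. So $X_y$ has a $\kappa\lps$-point over $\varphi$, and the claim follows from Fact \ref{fktGr}, 1).

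Thus there is $x\in X_y$ such that $\varphi$ prolongs to $\kappa(x)\hookrightarrow\kappa(\pi)^h$. Let $\tw$ be the induced valuation, with residue field $\tl\subset\kappa$. It prolongs $w$ and has $u$ as a uniformizer. By Fact \ref{fktdiv}, it lies in $\cD(\kappa(x)|k)$. Identify $l$ with $\jmath'(l)\subset\tl$. Then
\begin{equation}\label{small}
\td(\tl|l)\leqslant\td(\kappa(x)|L)\leqslant\dim X_y<p^\varepsilon .
\end{equation}

\smallskip
\emph{Step 2: The extension $\tl|l$ is separable.} Suppose that it is not. The set $B\cup\{s_1,\dots,s_m\}$ is a $p$-basis of $l$, so it becomes $p$-dependent in $\tl$. But $B$ is $p$-independent in $\kappa$, hence in $\tl$. Therefore there is an index $r$ and a finite relation
\begin{equation}\label{rel}
s_r=\sum_{\gamma,\alpha}c_{\gamma\alpha}^p\,B^\gamma s^\alpha,\qquad c_{\gamma\alpha}\in\tl,
\end{equation}
where the $B^\gamma$ are monomials in $B$ and the $s^\alpha$ are monomials in $s_1,\dots,s_{r-1}$. Set
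\[
\Lambda:=l(\eta_{i\beta},\tau_i:\ i\neq r)\subset\kappa .
\]
We show that the compositum $\tl\Lambda$ contains all the $\eta_{r\beta}$ and $\tau_r$.

Substitute $s_i=\sum_\beta b^\beta\eta_{i\beta}^p$ for $i<r$. This gives
\[
B^\gamma s^\alpha=\sum_\delta B^\delta P_{\gamma\alpha\delta}^p,\qquad P_{\gamma\alpha\delta}\in k_0[\eta_{i\beta}:\ i<r],
\]
where $B^\delta$ runs over the monomials in $B$ with all exponents $<p$. These monomials are linearly independent over $\kappa^p$. Comparing the coefficients of $b^\beta$ in \eqref{rel} and taking $p$-th roots, we get
\[
\eta_{r\beta}=\sum_{\gamma,\alpha}c_{\gamma\alpha}P_{\gamma\alpha\beta}\ \in\ \tl\Lambda .
\]

Next lift the $c_{\gamma\alpha}$ to $\tilde c_{\gamma\alpha}\in\cO_{\tw}$. By \eqref{rel}, the element
\[
z:=u^{-1}\Big(s_r-\sum_{\gamma,\alpha}\tilde c_{\gamma\alpha}^{\,p}B^\gamma s^\alpha\Big)
\]
of $\kappa(x)$ lies in $\cO_{\tw}$. In $\kappa[[\pi]]$, the $p$-th powers $\tilde c_{\gamma\alpha}^{\,p}$ have no linear term, and the elements of $B$ are constants. Hence the residue of $z$ has the form $\tau_r-\sum_{i<r}g_i\tau_i$ with $g_i\in\tl$. This residue lies in $\tl$, so $\tau_r\in\tl\Lambda$.

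By a) it follows that $\td(\tl\Lambda|k_0)\geqslant m(p^\varepsilon+1)$. On the other hand, $\Lambda$ is algebraic over $k_0(s_r,\eta_{i\beta},\tau_i:\ i\neq r)$, so $\td(\Lambda|k_0)\leqslant(m-1)(p^\varepsilon+1)+1$. Therefore
\[
\td(\tl|l)\geqslant\td(\tl\Lambda|\Lambda)\geqslant p^\varepsilon,
\]
which contradicts \eqref{small}.

\smallskip
\emph{Step 3: The embedding $\jmath$ prolongs to $\tl$.} Let $l_2$ be the algebraic closure of $l$ in $\tl$. By Step 2, $l_2|l$ is finite separable and $\tl|l_2$ is regular. Since $\jmath'$ prolongs to $l_2$, so does $\jmath$, by b). Now apply Fact \ref{fktPAC}. This settles the case of non-trivial $w$.

\smallskip
\emph{Step 4: Trivial $w$.} In this case $l=L$ is separable over $k$. The morphism $f\times\mathrm{id}_{\bA^1}$ satisfies the hypotheses of assertion 1). The $u$-adic valuation of $L(u)$ is smooth with residue field $L$, so Steps 1--3 apply to it and to $\jmath$. They give a valuation ring $\cO_{\tw}\supset L$ and a point of $X_y$ over its fraction field, such that $\tl|L$ is separable and $\jmath$ prolongs to $\tl$. By properness, the point extends to $\cO_{\tw}$. Its center $x\in X_y$ satisfies $L\subset\kappa(x)\subset\tl$. Then $x$ and the trivial valuation of $\kappa(x)$ are as required. \qed

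\subsection{Proof of assertion 2)}

We first recall the lifting argument of \cite[\S3.2]{P}, in order to check that it uses only smooth valuations. Let $\kappa=\kappa_\cU$. By Hensel's Lemma, $k\hookrightarrow\kappa$ has a unique lift to a $k_0$-embedding $k\hookrightarrow\kappa[\pi]^h$ with $t\mapsto t+\pi$. We view $\kappa(\pi)^h$ as a $k$-algebra in this way.

\begin{proposition}\label{lift}
If $f$ is pseudo-split, then $X(\kappa(\pi)^h)\to Y(\kappa(\pi)^h)$ is onto.
\end{proposition}

\begin{proof}
Consider a point given by $y\in Y$ and a $k$-embedding $\kappa(y)\hookrightarrow\kappa(\pi)^h$. By Fact \ref{fktdiv}, the induced valuation $w$ lies in $\cD(\kappa(y)|k)$. Let $\jmath:l\hookrightarrow\kappa$ be the residue embedding.

The ring $\cO_w$ is regular and $l|k_0$ is separable, so $\cO_w$ is essentially smooth over $k_0$. Taking the coefficient of $\pi$ is a $k_0$-derivation $\cO_w\to\kappa$ with $t\mapsto1$. Hence $dt\neq0$ in $\Omega_{\cO_w/k_0}\otimes l$, and $w$ is smooth.

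Let $x,\tw$ be given by pseudo-splitness. The ring $\cO_{\tw}$ is flat and essentially of finite type over $\cO_w$, and its closed fiber is the separable extension $\tl|l$. So it is a localization of a smooth $\cO_w$-algebra. By Hensel's Lemma, the prolongation $\tl\hookrightarrow\kappa$ of $\jmath$ lifts to an $\cO_w$-morphism $\cO_{\tw}\to\kappa[\pi]^h$. This morphism extends to $\kappa(x)$, and gives the required point.
\end{proof}

By assertion 1), it remains to prove the following. Let $f$ be pseudo-split and the base change of $f_0:X_0\to Y_0$ over $k_0$. Then $f_0$ is surjective on $\kappa_0\lps$-points for every finite separable $\kappa_0|k_0$. This suffices, because $k_v\cong\kappa_v\lps$ over $k_0$.

By Fact \ref{fktGr}, it is enough to show that the fiber $Z$ of $f_0$ at any point of $Y_0(\kappa_0(\pi)^h)$ has a $\kappa_0\lps$-point.

\smallskip
\emph{Case 1: $k_0$ is PAC.} By Lemma \ref{lemprim}, we can choose $\cU$ such that $\kappa$ is an ultrapower of $\kappa_0$. By Proposition \ref{lift}, some affine open subset of $Z$ has a $\kappa(\pi)^h$-point.

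The coordinates of this point lie in $S[[\pi]][1/\pi]$ for a finitely generated $\kappa_0$-subalgebra $S\subset\kappa$. Indeed, $\kappa[\pi]^h$ is a direct limit of \'etale $\kappa[\pi]$-algebras with a $\kappa$-point above $\pi=0$. Each of these descends to some $S$, and the resulting $S$-point lifts uniquely to $S[[\pi]]$.

Since $\kappa$ is an elementary extension of $\kappa_0$, there is a $\kappa_0$-morphism $S\to\kappa_0$. Applying it to the coefficients gives a point of $Z(\kappa_0\lps)$.

\smallskip
\emph{Case 2: $k_0$ is finite.} Then $e=0$, so $Z$ is finite. Choose $\cU$ concentrated on places of degree $[\kappa_0:k_0]\cdot\ell$, with $\ell$ a variable prime. Then $\kappa_0$ is the algebraic closure of $k_0$ in $\kappa$.

A finite extension of $\kappa_0\lps$ inside $\kappa\lps$ has ramification index and residue degree one. It is therefore trivial, because $\kappa_0\lps$ is complete. Hence the point of $Z$ given by Proposition \ref{lift} is $\kappa_0\lps$-rational. \qed

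\subsection{Proof of assertion 3)}

Fix a prime $\ell\geqslant3$, $\ell\neq p$. Let $Y=\bA^{e+2}$ have coordinates $u,s_0,s_1,\dots,s_e$. Consider the family of curves
\[
\Gamma\subset Y\times\bP^2:\qquad z_2^\ell=z_0^\ell+uz_1^\ell ,
\]
and write $z=z_1/z_0$. Over a discretely valued field it has two properties:
\begin{itemize}
\item[i)] If the field is Henselian and $u$ lies in the maximal ideal, then every integral element is the value of $z$ at some point of $\Gamma$.
\item[ii)] If $u$ is a uniformizer, then at every point of $\Gamma$ one has $z_0\neq0$, and $z$ is integral.
\end{itemize}
The first is Hensel's Lemma. For the second, if $z_1=1$ and $z_0$ lies in the maximal ideal, then $z_0^\ell+u$ has value $1$ and is not an $\ell$-th power.

Set $n=p^e$ and $\mu_0=s_0$. Let $\mu_1=1,\mu_2,\dots,\mu_n$ be the monomials in $s_1,\dots,s_e$ with all exponents $<p$, and put $\Phi(x)=\sum_{i=0}^n\mu_ix_i^p$. Let $X$ be the disjoint union of the following projective $Y$-schemes:
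\begin{align*}
X_{1,i}&\subset\Gamma\times\bP^n:& z_0\Phi(x)&=uz_1x_i^p &&(0\leqslant i\leqslant n),\\
X_{2,i}&\subset\Gamma:& z_0&=us_iz_1 &&(0\leqslant i\leqslant e),\\
X_3&\subset\Gamma\times_Y\Gamma:& u\,z_0^2\,z_0'^{\,3}&=z_1^2\,z_1'^{\,3},\\
X_4&\subset Y\times\bP^1:& ux_1^\ell&=(u+1)x_0^\ell,\\
X_5&\subset Y\times\bP^2:& x_0^\ell+ux_1^\ell+u^2x_2^\ell&=0 .
\end{align*}
The morphism $f:X\to Y$ is defined over $\bF_p$. A geometric fiber of $\Gamma$ is a smooth curve if $u\neq0$, and a union of lines if $u=0$. In both cases $z$ is non-constant on each component. Hence the equations of $X_{1,i}$ and $X_3$ do not vanish on any component of an ambient fiber. So all fibers of $f$ have dimension $\leqslant n$.

\smallskip
\emph{The morphism $f$ has property \Srj.} Let $(u,s)\in Y(k_v)$.
\begin{itemize}
\item[-] If $v(u)<0$, then $1+1/u$ is an $\ell$-th power, and the point lifts to $X_4$.
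\item[-] If $v(u)=0$, the fiber of $X_5$ reduces to a smooth plane curve of degree $\ell$. This curve has a $\kappa_v$-point if $\kappa_v$ is PAC, or finite and large in terms of $\ell$. Hensel's Lemma gives a lift.
\item[-] If $u=0$, the point lifts to $X_3$, with $z=z'=0$.
\item[-] If $2\leqslant v(u)<\infty$, choose $c$ with $v(c)=\lfloor v(u)/2\rfloor$. Then $z=c^3/u$ and $z'=u/c^2$ are integral, and $u=z^2z'^{\,3}$. By i), the point lifts to $X_3$.
\item[-] If $v(u)=1$ and $v(s_i)<0$ for some $i$, then $1/(us_i)$ is integral. By i), the point lifts to $X_{2,i}$.
\item[-] If $v(u)=1$ and all $s_i$ are integral, then the residues of $\mu_0,\dots,\mu_n$ are linearly dependent over $\kappa_v^p$, because $[\kappa_v:\kappa_v^p]=n$. So there is an integral vector $x$, with some $x_i$ a unit, such that $v(\Phi(x))\geqslant1$. Then $\Phi(x)/(ux_i^p)$ is integral. By i), the point lifts to $X_{1,i}$.
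\end{itemize}

\smallskip
\emph{The morphism $f$ is not pseudo-split.} Let $w$ be the $u$-adic valuation of $k(Y)$. It is smooth, and its residue field $l=k(s_0,\dots,s_e)$ has a $k$-embedding into every $\kappa_\cU$ by Fact \ref{fktPAC}. Let $(M,\tw)$ be a discretely valued extension of $(k(Y),w)$ in which $u$ is a uniformizer and whose residue field $\tl$ is separable over $l$. We show that the generic fiber of $f$ has no $M$-point.

For $X_4$ and $X_5$, the non-zero terms of the equation have distinct values modulo $\ell$. For the other pieces we use ii). A point of $X_{2,i}$ would have $\tw(z)=-1$. A point of $X_3$ would give $1=2\tw(z)+3\tw(z')$ with $\tw(z),\tw(z')\geqslant0$. A point of $X_{1,i}$ would give, after reduction, a non-trivial zero of $\Phi$ over $\tl$. This is impossible, since $s_0,\dots,s_e$ are $p$-independent in $l$, hence in $\tl$. \qed

\subsection{Final Remarks}

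Case 1 in the proof of assertion 2) did not use the bound on the dimension. So if $k_0$ is PAC, every constant proper pseudo-split morphism is surjective on $k_v$-points for all $v\in\Sigma$.

Under (\textsf{qAKE}), Proposition \ref{lift} implies \Srj, exactly as in \cite{P}. With that hypothesis, pseudo-splitness and \Srj\ are therefore equivalent for all proper morphisms with fibers of dimension $<p^e$, constant or not.

We do not decide whether pseudo-splitness implies \Srj\ unconditionally in general. In particular, Theorem \ref{thmB} does not disprove the function field analog of the conjecture in the form stated by Colliot-Th\'el\`ene, whose hypothesis concerns all discrete valuation rings.

\section{Proof of Theorem \ref{thmB}}

Let $\bF_q$ be the constant field of $k$, and let $t\in k\setminus k^p$.

\subsection{Proof of assertion 1)}

Let $Y=\bP^2_k$, with coordinates $(y_0:y_1:y_2)$. In the chart $y_0=1$ set $u=y_1^p-t$, and let $P$ be the closed point $u=y_2=0$. We will place the only bad fiber at $P$.

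\begin{lemma}\label{hidden}
Let $Y'\to Y$ be a birational morphism with $Y'$ smooth and projective. Then no prime divisor of $Y'$ has center $P$.
\end{lemma}

\begin{proof}
Otherwise $Y'\to Y$ factors through the blow-up of $P$, by the factorization theorem for regular surfaces \cite[\S9.2]{Liu}. At the point $y_2=u/y_2=0$ of the blow-up, $u$ lies in the square of the maximal ideal. So there is a local ring $(\cO,\fm)$ of $Y'$ with $u\in\fm^2$. But then $\cO\otimes_kk(t^{1/p})\cong\cO[S]/(S^p+u)$ is not regular, contradicting the smoothness of $Y'$.
\end{proof}

\emph{Construction of $X$.} Let $\theta$ generate $\bF_{q^\ell}$ over $\bF_q$, and set
\[
\nu(x)=\mathrm N_{\bF_{q^\ell}/\bF_q}(x_0+\theta x_1+\theta^2x_2).
\]
Geometrically, $\nu=0$ is a union of $\ell$ distinct lines, so it has finitely many singular points. If $\ell\nmid r$, then $\nu$ has no non-trivial zero over $\bF_{q^r}$.

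Consider the affine space of forms
\[
F=y_0^{p+1}\nu(x)+(y_1^p-ty_0^p)\,G+y_2\,H,
\]
where $G$ and $H$ have bidegrees $(1,\ell)$ and $(p,\ell)$ in $(y,x)$. Let $\overline P$ be the unique geometric point above $P$. A general $F$ has the following properties:
\begin{itemize}
\item[-] The hypersurface $F=0$ in $Y\times\bP^2$ is smooth outside $\overline P\times\bP^2$. Indeed, at each point there the first-order jet of $F$ can be prescribed arbitrarily. So being singular is a condition of codimension $5>4$.
\item[-] It is smooth along $\overline P\times\bP^2$. Indeed, $\partial F/\partial y_2=H(\overline P,x)$ there, and for general $H$ this does not vanish at the singular points of $\nu=0$.
\item[-] All geometric fibers outside $\overline P$ are integral curves. Indeed, $F(y,\cdot)$ can be prescribed arbitrarily for each $y\neq\overline P$, and the reducible ternary forms of degree $\ell$ have codimension $\ell-1>2$.
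\end{itemize}
Since $k$ is infinite, there is such an $F$ over $k$. Let $X$ be its zero locus. It is a smooth ample divisor, hence geometrically integral. So $f:X\to Y$ satisfies $(*)$.

\smallskip
\emph{The morphism $f$ satisfies {\rm(\textsf D)}.} Let $f':X'\to Y'$ be a smooth modification, and let $R$ be the local ring of a prime divisor $E'\subset Y'$. By Lemma \ref{hidden}, the plane curve $X\times_Y\Spec R$ has geometrically integral special fiber. Its local ring $R_1$ at the generic point of that fiber is a discrete valuation ring of $k(X)$. It is essentially smooth over $R$, and its residue field is a regular extension of $k(E')$.

We now argue as in \cite{Sk}. The scheme $X'\times_{Y'}\Spec R_1$ is regular, and by properness it has a section. The section passes through the smooth locus, by \cite[3.1, Proposition 2]{BLR}. So $X'_{E'}$ has a smooth point with values in a regular extension of $k(E')$. The component containing this point has multiplicity one and is geometrically integral.

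\smallskip
\emph{The morphism $f$ is not surjective on local points.} Let $v$ have degree prime to $\ell$, and suppose that $t$ and the coefficients of $G,H$ are $v$-integral. As $\kappa_v$ is perfect, there is an integral $a\in k_v$ with $v(a^p-t)>0$. The equation of the fiber at $(1:a:0)\in Y(k_v)$ reduces to $\nu$, which has no non-trivial zero over $\kappa_v$. Hence this fiber has no $k_v$-point. \qed

\subsection{Proof of assertion 2)}

Let $n=p^2$. Let $Y$ be the projective space of forms of degree $p$ in $x_0,\dots,x_n$, and let $X\subset Y\times\bP^n$ be the universal hypersurface. It is a projective bundle over $\bP^n$, and $f:X\to Y$ satisfies $(*)$. Each $k_v$ is a $C_2$ field by Lang \cite{La}, so $X(k_v)\to Y(k_v)$ is onto for all $v$.

Let $Y'$ be the blow-up of $Y$ along the linear subspace spanned by $x_0^p,\dots,x_n^p$, with exceptional divisor $E'$. Set $X'=X\times_YY'$. The divisor $E'$ is covered by charts in which it is given by $u=0$, and $X'$ is given by
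\[
\textstyle\sum_ia_ix_i^p+u\,G(x)=0 .
\]
Here $a_j=1$ for one index $j$, the other $a_i$ are coordinates, and $G$ contains none of the monomials $x_i^p$. The derivatives with respect to the $a_i$, $i\neq j$, vanish simultaneously only at the $j$-th coordinate point of $\bP^n$, where the left-hand side equals $1$. So $X'$ is smooth. It is flat over $Y'$ with the same generic fiber as $f$, so $X'\to Y'$ is a smooth modification of $f$.

The geometric fiber at the generic point of $E'$ is a hyperplane with multiplicity $p$. Hence (\textsf{LSS}) fails. \qed

\end{document}
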